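\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\can}{{}^{\omega}2}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\vtl}{\vartriangleleft}
\newcommand{\rng}{{\rm rng}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\per}{{\rm per}}
\newcommand{\NPr}{{\rm NPr}_{\omega_1}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bbM}{{\mathbb M}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
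\newcommand{\bV}{{\mathbf V}}

\begin{document}

\title[Overlapping translations via graphs]{Overlapping translations via
graphs without perfect cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ros{\l}anowski and Shelah proved that, consistently, a $\Sigma^0_2$ subset
of $\can$ may have many translations with pairwise large (for instance,
uncountable) intersections, while it has no perfect set of translations
which pairwise share six points. We give a short, self-contained proof of
their theorem in its full generality. A ZFC construction reduces it to a
statement about cliques in $\Sigma^0_2$ graphs, and that statement is forced
with finite colored sets of binary sequences.
\end{abstract}

\maketitle

\section{Introduction}
Shelah \cite[Theorem 1.13]{Sh} showed that for each cardinal $\lambda$ below
a certain threshold $\lambda_{\omega_1}$, a ccc forcing adds a $\Sigma^0_2$
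subset of the plane which includes a square of size $\lambda$ but no perfect
square. Kubi\'s and Shelah \cite{KS} later obtained this from universal
colorings. Parallel results on overlapping translations were given by
Ros{\l}anowski and Rykov \cite{RR} and by Ros{\l}anowski and Shelah
\cite{RS1,RS2,RS3}, first for finite overlaps. Infinite and uncountable
overlaps were reached in \cite[Theorem 4.4]{RS4}, whose principal case reads
as follows.
\begin{quotation}
{\em For uncountable $\lambda<\lambda_{\omega_1}$, a ccc forcing of size
$\lambda$ adds a $\Sigma^0_2$ set $B\subseteq\can$ such that some $\lambda$
translations of $B$ have pairwise uncountable intersections, and yet each
perfect set contains $x,y$ with $|(B+x)\cap(B+y)|<6$.}
\end{quotation}
The full theorem allows, in place of ``uncountable'', any notion of largeness
given by a nice indexed base. In its proof a single forcing builds the
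translations, the points of their intersections and the trees defining $B$.
A condition has ten components subject to eleven demands, and perfect sets
are excluded by means of an additional rank on finite approximations.

Here we prove the full theorem by treating the algebra and the forcing
separately. The algebra is done in ZFC. Given a $\Sigma^0_2$ graph, we place
its vertices, together with many ``midpoints'' for each edge, in one linearly
independent subset of $\can$. We let $B$ consist of the sums of a midpoint
and an end of its edge. Two distinct translations of $B$ then share at most
four points, unless they differ by the sum of the two ends of an edge.

It remains to force a graph with a large clique and no perfect clique. This
is in essence Shelah's theorem, and we prove it too, with two
simplifications. First, we refine the witnesses for his rank so that sets of
rank $-1$ need no special treatment in the forcing. Second, the rank is
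mentioned only in the order of the forcing, and not in the definition of a
condition. As a result, amalgamating two conditions takes a few lines, and
perfect cliques are excluded by taking a finite set of least rank and
splitting one of its points. The only outside tools in the proof are basic
forcing, the $\Delta$--system lemma and the Baire category theorem.

Several ingredients are borrowed. The rank, its witnesses, and forcing with
finite approximations in which new pairs receive new colors come from
\cite{Sh}. Ranks with a distinguished critical point are also used in
\cite[Section 5]{KS}. Forming $B$ from sums of independent vectors is the
idea of \cite{RR}, continued in \cite{RS1,RS4}, where the vectors are added
generically. The two steps in the proof of Proposition \ref{transfer}(2) are
counterparts of \cite[Claim 4.4.3]{RS4} and \cite[Lemma 2.3]{RR}. Independent
perfect sets are classical; see Mycielski \cite{My}.

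Section 2 extracts from the splitting rank the one property we need. Section
3 turns graphs into sets with overlapping translations. The forcing and the
main theorem are in Section 4, and Section 5 lists some consequences and a
question.
\medskip

\noindent{\bf Notation}: As in \cite{RS4}, $p\leq q$ means that $q$ is the
stronger condition.
\begin{enumerate}
\item With coordinatewise addition modulo 2, $\can$ is a vector space over
$\bbZ_2$. Linear independence refers to this structure. Perfect sets are
non-empty.
\item We write $\sigma\trianglelefteq\eta$ if $\sigma$ is an initial segment
of $\eta$, and $\sigma\vtl\eta$ if it is a proper one. The set of infinite
branches of a tree $T$ is $\lim(T)$.
\item A {\em graph\/} is a symmetric irreflexive set
$E\subseteq\can\times\can$. A {\em clique\/} of $E$ is a set
$Q\subseteq\can$ with $(x,y)\in E$ for all distinct $x,y\in Q$.
\end{enumerate}

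\section{The splitting rank}
We use the rank of \cite[Section 1]{Sh} in the form given in
\cite[Section 2]{RS4}. Let $\bbM$ be a model with universe $\lambda$ and a
countable vocabulary, and let $w=\{\alpha_0<\ldots<\alpha_n\}\subseteq
\lambda$. A {\em test for $w$\/} is a pair $(\varphi,k)$, where $k\leq n$ and
$\varphi$ is a quantifier free formula with
$\bbM\models\varphi[\alpha_0,\ldots,\alpha_n]$. For such a pair put
\[S(w,\varphi,k)=\{\beta<\lambda:\bbM\models\varphi[\alpha_0,\ldots,
\alpha_{k-1},\beta,\alpha_{k+1},\ldots,\alpha_n]\}.\]

\begin{definition}
The relation $\rk(w)\geq\delta$ is defined by recursion on the ordinal
$\delta$:
\begin{enumerate}
\item[(a)] $\rk(w)\geq 0$ if $S(w,\varphi,k)$ is uncountable for every test
$(\varphi,k)$ for $w$;
\item[(b)] $\rk(w)\geq\delta+1$ if for every test $(\varphi,k)$ for $w$ there
is $\beta\in S(w,\varphi,k)\setminus w$ with $\rk(w\cup\{\beta\})\geq\delta$;
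\item[(c)] for limit $\delta$, $\rk(w)\geq\delta$ if $\rk(w)\geq\gamma$ for
all $\gamma<\delta$.
\end{enumerate}
The statement $\NPr(\lambda)$ says that for some such $\bbM$ the ranks are
bounded below $\omega_1$: there is $\delta<\omega_1$ such that
$\rk(w)\geq\delta$ holds for no $w$. The least cardinal for which $\NPr$
fails is $\lambda_{\omega_1}$.
\end{definition}

\begin{lemma}
\label{types}
Assume $\NPr(\lambda)$. To each finite non-empty $w\subseteq\lambda$ one can
assign an ordinal $r(w)$, a point $a(w)\in w$ and a\/ {\em type} $\tp(w)$,
with countably many types altogether, so that whenever $\tp(v)=\tp(w)$:
\begin{enumerate}
\item $|v|=|w|$, $r(v)=r(w)$, and the increasing bijection from $v$ onto $w$
sends $a(v)$ to $a(w)$;
\item if $v\neq w$ and $v\setminus\{a(v)\}=w\setminus\{a(w)\}$, then
$r(v\cup w)<r(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bbM$ witness $\NPr(\lambda)$, and for each countable
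$S\subseteq\lambda$ fix an injection $j_S:S\longrightarrow\omega$. Let $r(w)$
be the least $\delta$ for which $\rk(w)\geq\delta$ fails. It is zero or a
successor, and $r$ takes countably many values. Choose a test $(\varphi,k)$
for $w=\{\alpha_0<\ldots<\alpha_n\}$ which witnesses this failure, and put
$a(w)=\alpha_k$ and $S=S(w,\varphi,k)$. Thus $a(w)\in S$, and
\begin{itemize}
\item if $r(w)=0$, then $S$ is countable;
\item if $r(w)>0$, then $r(w\cup\{\beta\})<r(w)$ for all $\beta\in S\setminus
w$.
\end{itemize}
Let $j=j_S(a(w))$ in the first case and $j=0$ in the second, and define
\[\tp(w)=(|w|,r(w),\varphi,k,j).\]
Clause (1) is clear. In (2), the increasing enumerations of $v$ and $w$
differ exactly at place $k$. So both sets yield the same $S$, and
$a(w)\in S\setminus v$. If $r(v)=0$, then $j_S(a(v))=j_S(a(w))$, which is
impossible. Hence $r(v)>0$, and $r(v\cup w)=r(v\cup\{a(w)\})<r(v)$.
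\end{proof}

\section{Graphs and translations}
This section takes place in ZFC. We begin with the notions of largeness from
\cite[Section 3]{RS4}, keeping only the axioms that we use.

\begin{definition}
\label{base}
\begin{enumerate}
\item A {\em base\/} is a non-empty strict partial order $(\cO,\prec)$ whose
elements are non-empty sets $u\subseteq{}^{\ell(u)}2$, $\ell(u)<\omega$, such
that:
\begin{enumerate}
\item[(a)] $u\prec v$ implies $\ell(u)<\ell(v)$ and
$u=\{\sigma\rest\ell(u):\sigma\in v\}$;
\item[(b)] $\cO$ has no maximal elements;
\item[(c)] if $u\prec v$, $\ell>\ell(v)$, and $v'\subseteq{}^\ell2$ consists
of exactly one extension of each member of $v$, then $v'\in\cO$ and
$u\prec v'$.
\end{enumerate}
\item An {\em $\cO$--tower\/} is a $\prec$--increasing sequence
$\bar u=\langle u_n:n<\omega\rangle$ in $\cO$. Its {\em cover\/} is
$\cC(\bar u)=\{z\in\can:(\forall n)(z\rest\ell(u_n)\in u_n)\}$.
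\item An {\em admissible sequence\/} is a sequence
$\bar\cO=\langle(\cO_i,\prec_i):i<i^*\rangle$ of bases, where
$0<i^*\leq\omega$.
\end{enumerate}
\end{definition}

Every nice indexed base in the sense of \cite{RS4} is an admissible sequence.
Indeed, (a) and (b) are part of Definition 3.2 there, and (c) is clause (iii)
of Definition 3.6.

\begin{definition}
Let $\bar\cO$ be admissible and let $B=\bigcup_{n<\omega}\lim(T_n)$, where
the $T_n\subseteq{}^{\omega>}2$ are trees without maximal nodes.
\begin{enumerate}
\item The intersection $(B+x)\cap(B+y)$ is {\em $\bar\cO$--large\/} if there
are $\cO_i$--towers $\bar u_i$ (for $i<i^*$) with pairwise disjoint covers,
such that each $\cC(\bar u_i)$ is included in a set of the form
$(\lim(T_n)+x)\cap(\lim(T_{n'})+y)$.
\item The set $B$ is {\em $\bar\cO$--{\bf npots}\/} if there is no perfect
set $P$ such that $(B+x)\cap(B+y)$ is $\bar\cO$--large for all $x,y\in P$.
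\end{enumerate}
\end{definition}

\begin{example}[See {\cite[Example 3.4]{RS4}}]
The singletons, ordered by extension, form a base. If $\bar\cO^6$ consists of
six copies of it, then $\bar\cO^6$--large means having at least six elements.
The sets with at least three elements also form a base, where $u\prec v$
requires in addition that each member of $u$ have two or more extensions in
$v$. If $\bar\cO^\per$ consists of this one base, then $\bar\cO^\per$--large
means uncountable.
\end{example}

The next lemma supplies independent vertices $e(x)$ and sets of midpoints
$F_i(x,y)$. It is the only place where the axioms of a base are used.

\begin{lemma}
\label{indep}
Let $\bar\cO$ be admissible. There are a continuous injection
$e:\can\longrightarrow\can$ and compact sets $F_i\subseteq(\can)^3$, $i<i^*$,
such that, writing $F_i(x,y)=\{z:(x,y,z)\in F_i\}$:
\begin{enumerate}
\item the sets $\rng(e)$ and $F_i(x,y)$ (for $i<i^*$ and $x,y\in\can$) are
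pairwise disjoint, and their union is linearly independent;
\item each $F_i(x,y)$ includes the cover of an $\cO_i$--tower.
\end{enumerate}
\end{lemma}

\begin{proof}
We alternate intervals on which the towers grow with intervals which ensure
independence. Let $\ell_0=0$. Given $\ell_k$, choose $m_k\geq\ell_k$ so large
that for all $i<\min(k+1,i^*)$, each $u\in\cO_i$ with $\ell(u)\leq\ell_k$ has
some $v\succ_i u$ with $\ell(v)\leq m_k$. This is possible because only
finitely many $u$ are involved. Put $\ell_{k+1}=m_k+2^{k+m_k}$ and
$I_k=[m_k,\ell_{k+1})$, and fix a bijection $b_k$ from
${}^k2\times{}^{m_k}2$ onto the set of unit vectors of ${}^{I_k}2$. For
$t\in\can$ and $j<\omega$ let
\[K_j(t)=\{z\in\can:(\forall k\geq j)\big(z\rest I_k=b_k(t\rest k,z\rest m_k)
\big)\}.\]
A point $z\in K_j(t)$ determines $t\rest k$ for all large $k$, so
$K_j(t)\cap K_{j'}(t')=\emptyset$ when $t\neq t'$. Moreover, the union of all
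the sets $K_j(t)$ is linearly independent. Indeed, given finitely many
distinct points of this union, for large $k$ their restrictions to $m_k$ are
distinct, and so their restrictions to $I_k$ are distinct unit vectors.

Let $e(x)$ be the unique point of $K_0(\langle1\rangle\conc x)$ which
vanishes outside $\bigcup_kI_k$. The map $e$ is continuous and injective. For
$i<i^*$ fix $j(i)\geq i$ such that some $u\in\cO_i$ has
$\ell(u)\leq\ell_{j(i)}$, and put
\[F_i(x,y)=K_{j(i)}(t),\quad\mbox{where }\
t=0^{i+1}\conc\langle1,x(0),y(0),x(1),y(1),\ldots\rangle.\]
Each $F_i$ is closed, and (1) holds by the previous paragraph.

For (2), fix $i,x,y$, let $t$ be as above and let $j=j(i)$. Start with any
$u_j\in\cO_i$ such that $\ell(u_j)\leq\ell_j$. Given $u_k\in\cO_i$ with
$k\geq j$ and $\ell(u_k)\leq\ell_k$, pick $v\succ_iu_k$ with
$\ell(v)\leq m_k$. Extend each $\sigma\in v$ by zeros to a sequence $\sigma'$
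of length $m_k$, and let
\[u_{k+1}=\{\sigma'\cup b_k(t\rest k,\sigma'):\sigma\in v\}\subseteq
{}^{\ell_{k+1}}2.\]
By \ref{base}(1)(c), $u_{k+1}\in\cO_i$ and $u_k\prec_iu_{k+1}$. So
$\langle u_{j+n}:n<\omega\rangle$ is a tower, and its cover is included in
$K_j(t)$.
\end{proof}

\begin{proposition}
\label{transfer}
Let $\bar\cO$ be admissible and let $E$ be a non-empty $\Sigma^0_2$ graph.
There are a continuous injection $e:\can\longrightarrow\can$ and a set
$B=\bigcup_{n<\omega}\lim(T_n)$ such that:
\begin{enumerate}
\item $(B+e(x))\cap(B+e(y))$ is $\bar\cO$--large whenever $(x,y)\in E$;
\item if some perfect set $P$ satisfies $|(B+p)\cap(B+p')|\geq5$ for all
distinct $p,p'\in P$, then $E$ has a perfect clique.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $e$ and $F_i$ from Lemma \ref{indep}, and write $E=\bigcup_{m<\omega}
E_m$ with $E_m$ compact and non-empty. The sets
\[B_{m,i}=\{e(x)+z,\ e(y)+z:(x,y)\in E_m,\ z\in F_i(x,y)\}\]
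are compact and non-empty. Let $B$ be their union, and let the $T_n$ list
their trees of initial segments.
\medskip

\noindent(1)\quad If $(x,y)\in E_m$, then $F_i(x,y)\subseteq(B_{m,i}+e(x))
\cap(B_{m,i}+e(y))$ for every $i<i^*$. The sets $F_i(x,y)$ are pairwise
disjoint and include the required covers.
\medskip

\noindent(2)\quad Let $X=\rng(e)$ and $Z=\bigcup\{F_i(x,y):(x,y)\in E,\
i<i^*\}$. These sets are disjoint and $X\cup Z$ is independent. Each
$z\in Z$ lies in exactly one set $F_i(x,y)$, and we call $e(x),e(y)$ the
{\em ends\/} of $z$. So $B$ consists of the sums $a+z$, where $z\in Z$ and
$a$ is an end of $z$. First we show:
\begin{enumerate}
\item[$(\oplus)$] if $p,p'\in P$ are distinct, then $p+p'=e(x)+e(y)$ for some
$(x,y)\in E$.
\end{enumerate}
Put $d=p+p'$, so that $|B\cap(B+d)|\geq5$. For $b\in B\cap(B+d)$ write
$b=a+z$ and $b+d=a'+z'$, where $a$ is an end of $z$ and $a'$ is an end of
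$z'$. Then
\[d=a+a'+z+z'.\]
If $z\neq z'$, then by independence $d$ determines the set $\{z,z'\}$. This
leaves two choices for $z$ and then two for $a$, so it accounts for at most
four points $b$. Hence $z=z'$ for some $b$. As $d\neq0$, the points $a,a'$
are then the two ends of $z$, and $(\oplus)$ follows.

Now fix $p_0\in P$. For $p\in P\setminus\{p_0\}$ let $s(p)$ be the
two-element subset of $X$ with sum $p+p_0$. If $p\neq p'$, then the symmetric
difference of $s(p)$ and $s(p')$ has sum $p+p'$, so it has two elements by
$(\oplus)$ and independence. Thus the sets $s(p)$ form an infinite family of
pairwise intersecting two-element sets. Such a family has a common point $a$:
otherwise it would contain the three sides of a triangle, and no fourth pair
meets all three sides.

Consequently $P+p_0+a\subseteq X$. Since $e$ is a homeomorphism onto $X$, the
set $Q=e^{-1}[P+p_0+a]$ is perfect. For distinct $x,y\in Q$, the point
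$e(x)+e(y)$ is a sum of two distinct members of $P$. By $(\oplus)$ and
independence, $(x,y)\in E$. So $Q$ is a clique.
\end{proof}

\section{The main result}
The following statement includes \cite[Theorem 4.4]{RS4}, which is the case
of a nice indexed base. The forcing will not depend on $\bar\cO$.

\begin{theorem}
\label{main}
Let $\lambda$ be an uncountable cardinal with $\NPr(\lambda)$ and let
$\bar\cO$ be admissible. Some ccc forcing notion $\bbP$ of size $\lambda$
forces that there are a $\Sigma^0_2$ set $B=\bigcup_{n<\omega}\lim(T_n)$ and
distinct $\eta_\alpha\in\can$ (for $\alpha<\lambda$) such that:
\begin{enumerate}
\item $(B+\eta_\alpha)\cap(B+\eta_\beta)$ is $\bar\cO$--large for all
$\alpha,\beta<\lambda$;
\item every perfect set contains distinct $x,y$ with
$|(B+x)\cap(B+y)|\leq4$. In particular, $B$ is $\bar\cO^6$--{\bf npots}.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $r$, $a$ and $\tp$ as in Lemma \ref{types}. {\em A condition\/} in $\bbP$
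is a tuple $p=(w^p,n^p,\bar\nu^p,c^p)$ such that
\begin{itemize}
\item $w^p\subseteq\lambda$ is finite and $n^p<\omega$,
\item $\bar\nu^p=\langle\nu^p_\alpha:\alpha\in w^p\rangle$ is a sequence of
distinct members of ${}^{n^p}2$,
\item $c^p:[w^p]^2\longrightarrow n^p$. We call its values {\em colors}.
\end{itemize}
Let $p,q$ be conditions. A set $v\subseteq w^q$ is {\em $p$--old\/} if
$|v|\geq2$ and $c^q(\alpha,\beta)<n^p$ for all distinct $\alpha,\beta\in v$.
A {\em projection of $v$ to $p$\/} is a strictly increasing map
$f:v\longrightarrow w^p$ such that, for distinct $\alpha,\beta\in v$,
\[\tp(f[v])=\tp(v),\qquad\nu^p_{f(\alpha)}\trianglelefteq\nu^q_\alpha,\qquad
c^p(f(\alpha),f(\beta))=c^q(\alpha,\beta).\]
{\em The order\/} is defined by letting $p\leq q$ if and only if
\begin{enumerate}
\item[$(*)_1$] $w^p\subseteq w^q$, $n^p\leq n^q$, $c^p\subseteq c^q$, and
$\nu^p_\alpha\trianglelefteq\nu^q_\alpha$ for $\alpha\in w^p$;
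\item[$(*)_2$] every $p$--old subset of $w^q$ has a projection to $p$.
\end{enumerate}

\begin{claim}
\label{dense}
$\bbP$ is a partial order of size $\lambda$. For $\alpha<\lambda$ and
$n<\omega$, the set $D_{\alpha,n}=\{p\in\bbP:\alpha\in w^p\ \wedge\ n^p>n\}$
is dense.
\end{claim}

\begin{proof}[Proof of the Claim]
Reflexivity, antisymmetry and the size of $\bbP$ are clear. Suppose
$p\leq q\leq q'$ and $v\subseteq w^{q'}$ is $p$--old. Then $v$ is $q$--old,
so it has a projection $f$ to $q$. Since $f$ preserves colors, $f[v]$ is
$p$--old and has a projection $g$ to $p$. Then $g\circ f$ projects $v$ to
$p$. This proves transitivity.

Given $p$ and $\alpha\notin w^p$, let $w^q=w^p\cup\{\alpha\}$ and
$n^q=n^p+1$. Append $0$ to each $\nu^p_\beta$, let $\nu^q_\alpha$ be
constantly $1$, and extend $c^p$ by giving all new pairs the color $n^p$. A
$p$--old subset of $w^q$ omits $\alpha$, so the identity projects it to $p$.
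Hence $p\leq q$. Repeating this step gives density.
\end{proof}

\begin{claim}
\label{knaster}
Every uncountable subset of $\bbP$ has an uncountable subset of pairwise
compatible conditions.
\end{claim}

\begin{proof}[Proof of the Claim]
There are only countably many types. So by the $\Delta$--system lemma we may
pass to an uncountable subset in which any two conditions $p_0,p_1$ satisfy:
\begin{itemize}
\item $n^{p_0}=n^{p_1}=n$, and $p_0,p_1$ have the same sequences and colors
on $w^{p_0}\cap w^{p_1}$;
\item there is an increasing bijection from $w^{p_0}$ onto $w^{p_1}$ which
preserves the sequences, the colors and the types of all non-empty subsets.
\end{itemize}
Define a condition $q$ by $w^q=w^{p_0}\cup w^{p_1}$, $n^q=n+1$ and
\[\nu^q_\alpha=\nu^{p_0}_\alpha\conc\langle0\rangle\ \mbox{ for }\alpha\in
w^{p_0},\qquad\nu^q_\alpha=\nu^{p_1}_\alpha\conc\langle1\rangle\ \mbox{ for }
\alpha\in w^{p_1}\setminus w^{p_0},\]
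with $c^q$ extending $c^{p_0}\cup c^{p_1}$ and equal to $n$ on all other
pairs. Let $i<2$. Clearly $(*)_1$ holds for $p_i$ and $q$. A $p_i$--old set
$v\subseteq w^q$ has no pair of color $n$, so $v\subseteq w^{p_j}$ for some
$j<2$. The increasing bijection from $w^{p_j}$ onto $w^{p_i}$, restricted to
$v$, is a projection to $p_i$. Hence $p_0,p_1\leq q$.
\end{proof}

Let $G\subseteq\bbP$ be generic and work in $\bV[G]$. Of genericity we use
only that $G$ is a filter meeting all the sets $D_{\alpha,n}$. Put
\[c=\bigcup_{p\in G}c^p:[\lambda]^2\longrightarrow\omega,\qquad
\nu_\alpha=\bigcup\{\nu^p_\alpha:p\in G,\ \alpha\in w^p\}\in\can.\]
The $\nu_\alpha$ are distinct. For $p\in G$ and $x\in\can$, let $\pi_p(x)$ be
the unique $\alpha\in w^p$ with $\nu^p_\alpha\vtl x$, if there is one. Note
that
\begin{enumerate}
\item[$(*)_3$] if $p\leq q$ are in $G$, $f$ projects $v\subseteq w^q$ to $p$,
and $\pi_q(x)\in v$, then $f(\pi_q(x))=\pi_p(x)$,
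\end{enumerate}
because $\nu^p_{f(\pi_q(x))}\trianglelefteq\nu^q_{\pi_q(x)}\vtl x$.

For $m<\omega$, let $E_m$ be the set of pairs $(x,y)$ such that for every
$p\in G$ with $n^p>m$,
\[\pi_p(x),\pi_p(y)\mbox{ are defined and distinct, and }\
c(\pi_p(x),\pi_p(y))=m.\]
Each $E_m$ is symmetric and irreflexive, and it is closed, being an
intersection of clopen sets. So $E=\bigcup_{m<\omega}E_m$ is a $\Sigma^0_2$
graph.

\begin{claim}
\label{clique}
\begin{enumerate}
\item The set $\{\nu_\alpha:\alpha<\lambda\}$ is a clique of $E$.
\item The graph $E$ has no perfect clique.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
(1)\quad Let $\alpha\neq\beta$ and $m=c(\alpha,\beta)$. Given $p\in G$ with
$n^p>m$, take $q\geq p$ in $G$ with $\alpha,\beta\in w^q$. The set
$\{\alpha,\beta\}$ is $p$--old. By $(*)_3$, its projection to $p$ sends
$\alpha,\beta$ to $\pi_p(\nu_\alpha),\pi_p(\nu_\beta)$, so these ordinals are
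distinct and their pair has color $m$. Thus $(\nu_\alpha,\nu_\beta)\in E_m$.
\medskip

\noindent(2)\quad Suppose $P$ is a perfect clique. Let $W_m$ be the interior
of $E_m\cap P^2$ relative to $P^2$. If $U\subseteq P$ is non-empty and
relatively open, then $U^2$ without the diagonal is a non-empty open subset
of $P^2$ covered by the closed sets $E_m$. So by the Baire category theorem,
\begin{enumerate}
\item[$(*)_4$] every such $U$ contains points $x_0\neq x_1$ with
$(x_0,x_1)\in W_m$ for some $m$.
\end{enumerate}
Call $(p,s)$ {\em good\/} if $p\in G$, $s\subseteq P$ is finite, $|s|\geq2$,
and $(x,y)\in\bigcup_{m<n^p}W_m$ for all distinct $x,y\in s$. Good pairs
exist by $(*)_4$. If $(p,s)$ is good and $q\geq p$ is in $G$, then by the
definition of $E_m$ the maps $\pi_p,\pi_q$ are defined and injective on $s$,
and $\pi_q[s]$ is $p$--old. Hence, by $(*)_2$ and $(*)_3$,
\begin{enumerate}
\item[$(*)_5$] $\tp(\pi_q[s])=\tp(\pi_p[s])$, and the increasing bijection
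from $\pi_q[s]$ onto $\pi_p[s]$ is $\pi_q(x)\mapsto\pi_p(x)$ (for $x\in s$).
\end{enumerate}

Choose a good pair $(p,s)$ with $r(\pi_p[s])$ as small as possible. Let
$v=\pi_p[s]$, and let $x\in s$ be the point with $\pi_p(x)=a(v)$. Since the
$W_m$ are open, $x$ has an open neighborhood $U$ in $P$ such that for all
$x'\in U$,
\[\pi_p(x')=a(v)\quad\mbox{and}\quad(x',y)\in\bigcup_{m<n^p}W_m\
\mbox{ for all }y\in s\setminus\{x\}.\]
Take $x_0,x_1\in U$ and $m$ as in $(*)_4$, and take $q\geq p$ in $G$ with
$n^q>m$. For $j<2$ put $s_j=(s\setminus\{x\})\cup\{x_j\}$ and
$v_j=\pi_q[s_j]$. The pairs $(p,s_0)$, $(p,s_1)$ and $(q,s_0\cup s_1)$ are
good, and $\pi_p[s_j]=v$. By $(*)_5$ and Lemma \ref{types}(1),
\[\tp(v_j)=\tp(v)\quad\mbox{and}\quad a(v_j)=\pi_q(x_j)\qquad(j<2).\]
As $\pi_q$ is injective on $s_0\cup s_1$, we have $v_0\neq v_1$ and
$v_0\setminus\{a(v_0)\}=v_1\setminus\{a(v_1)\}$. Now Lemma \ref{types} gives
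\[r(\pi_q[s_0\cup s_1])=r(v_0\cup v_1)<r(v_0)=r(v),\]
contrary to the choice of $(p,s)$.
\end{proof}

The sequence $\bar\cO$ is still admissible in $\bV[G]$. Apply Proposition
\ref{transfer} there to the graph $E$, obtaining $e$ and $B$, and put
$\eta_\alpha=e(\nu_\alpha)$. These points are distinct. For $\alpha\neq\beta$,
assertion (1) of the theorem follows from Claim \ref{clique}(1) and
Proposition \ref{transfer}(1). The same towers also witness it for the pair
$\alpha,\alpha$. Assertion (2) follows from Claim \ref{clique}(2) and
Proposition \ref{transfer}(2).
\end{proof}

\section{Conclusions and a question}
Since only $\lambda$ dense sets were used, the proof also yields the form of
the theorem under Martin's Axiom (compare \cite[Corollary 5.2]{RS4}).

\begin{corollary}
Assume ${\bf MA}$, $\aleph_0<\lambda<2^{\aleph_0}$ and $\NPr(\lambda)$. For
every admissible $\bar\cO$ there are $B$ and
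$\langle\eta_\alpha:\alpha<\lambda\rangle$ satisfying (1) and (2) of Theorem
\ref{main}.
\end{corollary}

The reduction to graphs can be reversed, so the problems about translations
and about cliques are equivalent in every model of ZFC.

\begin{corollary}
\label{equiv}
For an uncountable cardinal $\kappa$ the following are equivalent.
\begin{enumerate}
\item[(a)] Some $\Sigma^0_2$ graph has a clique of size $\kappa$ but no
perfect clique.
\item[(b)] For some $\Sigma^0_2$ $\bar\cO^6$--{\bf npots} set $B$ and some
$H\subseteq\can$ of size $\kappa$, the set $(B+x)\cap(B+y)$ is uncountable
for all $x,y\in H$.
\item[(c)] The same as (b), with ``has at least six elements'' in place of
``is uncountable''.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition \ref{transfer} for $\bar\cO^\per$ shows that (a) implies (b), and
(b) trivially implies (c). Given $B$ as in (c), consider the graph of all
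pairs $x\neq y$ with $|(B+x)\cap(B+y)|\geq6$. It is the projection of the
$\sigma$--compact set of tuples $(x,y,z_0,\ldots,z_5)$ such that $x\neq y$
and the $z_j$ are distinct points of $(B+x)\cap(B+y)$. So it is $\Sigma^0_2$,
and it witnesses (a).
\end{proof}

For $\kappa=\aleph_1$, statement (a) is known to be a theorem of ZFC (see
\cite{KS} or \cite[Proposition 1.1]{RS2}). Hence so is (b).

A variant of a remark in \cite[Section 1]{RR} shows that, for uncountable
intersections, the bound 4 in Theorem \ref{main}(2) cannot be lowered.

\begin{observation}
If $B$ is Borel and $(B+x)\cap(B+y)$ is uncountable for some $x\neq y$, then
there is a perfect set $P$ with $|(B+p)\cap(B+p')|\geq4$ for all distinct
$p,p'\in P$.
\end{observation}

\begin{proof}
Let $d=x+y$ and fix $n$ with $d(n)=1$. Choose a perfect set
$P\subseteq B\cap(B+d)$ whose points all agree at $n$. For distinct
$p,p'\in P$, the points $0$, $d$, $p+p'$ and $p+p'+d$ are distinct and belong
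to $(B+p)\cap(B+p')$.
\end{proof}

The last step in the proof of Corollary \ref{equiv} relies on the number six
being finite. We do not know the answer to the following question.

\begin{problem}
Suppose some $\Sigma^0_2$ $\bar\cO^\per$--{\bf npots} set has $\kappa$
translations with pairwise uncountable intersections. Does statement (a) of
Corollary \ref{equiv} follow?
\end{problem}

\end{document}
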